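\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Multiplicative inequalities between minors]{On the complexity of
multiplicative inequalities between minors of totally positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

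\begin{abstract}
A ratio of two products of minors is called \emph{bounded} if it is
bounded above on the totally positive $n\times n$ matrices. Fallat and
Johnson asked in 2000 for a description of all bounded ratios. A
combinatorial criterion is known for products of two minors. The bounded
ratios form a polyhedral cone, and its generators have been listed for
$n\leqslant 4$.

We show that neither kind of answer extends to the general problem. The
least number of generators is $2^{2^{\Theta(n)}}$. Every generating set
contains a ratio of doubly exponential degree, and a ratio involving
exponentially many distinct minors. These bounds come from a universality
theorem: every cone given by $r$ inequalities in $r$ unknowns, with
coefficients $0,\pm1$, is a linear image of a face of the cone of bounded
ratios for matrices of size $O(\log r)$.

We then prove that deciding whether a ratio is bounded is coNP-complete,
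and that deciding whether one product of minors is always at most another
is coNP-hard. The main tools, taken from work of Khare and Tao on
positivity preservers, are the monotonicity of ratios of minors and the
comparison of a positive Cauchy--Binet expansion with its leading term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Notation and prior results}

Write $[n]\coloneqq\{1,\dots,n\}$, and let $\TP_n$ be the set of
\emph{totally positive} $n\times n$ matrices, meaning real matrices all of
whose minors are strictly positive. Let $\cM_n$ be the set of pairs
$\mu=(I,J)$ of non-empty subsets of $[n]$ of equal size, and put
$\Delta_\mu(A)\coloneqq\det A_{I,J}$. For $\alpha\in\R^{\cM_n}$, define
\[
R_\alpha(A)\coloneqq\prod_{\mu\in\cM_n}\Delta_\mu(A)^{\alpha_\mu},
\qquad \deg\alpha\coloneqq\sum_{\mu\in\cM_n}|\alpha_\mu|.
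\]
Our object of study is the convex cone
\[
\cB_n\coloneqq\Bigl\{\alpha\in\R^{\cM_n}:
\sup_{A\in\TP_n}R_\alpha(A)<\infty\Bigr\}.
\]
If $\alpha$ has integer entries, then $R_\alpha$ is a ratio of two products
of minors, with $\deg\alpha$ factors in all. We call the integer points of
$\cB_n$ \emph{bounded ratios}. The inequalities of Hadamard, Fischer and
Koteljanskii supply the classical examples. The following problem goes back
to Fallat and Johnson \cite{FJ}; we use the formulation in
\cite[Problem 1.2]{GGS}.

\begin{question}\label{Q1}
Which ratios of products of minors are bounded on $\TP_n$?
\end{question}

Answers of two kinds have been sought. The first is a \emph{criterion} that
can be checked on the index sets. Fallat, Gekhtman and Johnson \cite{FGJ}
found one for a product of two principal minors divided by another such
product. Skandera \cite{Sk} removed the restriction to principal minors.

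The second is a \emph{list of basic inequalities}. Call a set $\cG$ of
bounded ratios a \emph{generating set} if every bounded ratio is a
non-negative linear combination of elements of $\cG$. In multiplicative
terms, every bounded ratio is then a product of non-negative powers of
those in $\cG$. It was conjectured (see \cite{FGJ,BF}) that the
\emph{primitive} ratios form a generating set. Each of these is a quotient
of two terms of a three-term Pl\"ucker relation, and so has degree at most
four. Boocher and Froehle \cite{BF} verified the conjecture for $n=3$.
Soskin and Gekhtman \cite{SG} disproved it for $n\geqslant4$, and showed
that $\cB_n$ is polyhedral. Gekhtman, Greenberg and Soskin \cite{GGS} listed
the generators for $n=4$, and proved that primitive ratios do suffice for
the Grassmannians of finite cluster type.

These results leave open the possibility that the conjecture can be repaired
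by adding further families of short inequalities, or that the criterion for
two factors extends to any number of factors. We rule out the first
possibility unconditionally. We also show that no polynomial-time criterion
exists unless $\mathrm{P}=\mathrm{NP}$.

\subsection{New results 1: Generating sets and universality}

Our first result determines the size of a smallest list of basic
inequalities, up to the constant in the top exponent.

\begin{theorem}\label{Tgen}
For all sufficiently large $n$, every generating set for $\cB_n$
\begin{enumerate}
\item has at least $2^{2^{n/13}}$ elements;
\item contains a ratio of degree at least $2^{2^{n/13}}$; and
\item contains a ratio involving at least $2^{n/13}$ distinct minors.
\end{enumerate}
Conversely, there is a generating set with at most $2^{2^{3n}}$ elements,
each of degree at most $2^{2^{3n}}$.
\end{theorem}

For comparison, there are fewer than $4^n$ minors, and $2^{O(n)}$ primitive
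ratios. Part (3) shows that no finite collection of inequality patterns,
applied to all choices of indices, can generate $\cB_n$ for every $n$.

The lower bounds are consequences of the fact that $\cB_n$ can reproduce any
system of linear inequalities, even one of exponential size.

\begin{theorem}[Universality]\label{Tuniv}
Let $m\geqslant2$ and $n\geqslant12m+10$. Let $E$ be a matrix with entries
in $\{-1,0,1\}$, having at most $2^{m-2}$ rows and $r\leqslant2^{m-2}$
columns. Then there are a face $\cF$ of $\cB_n$ and a linear map
$\pi:\R^{\cM_n}\to\R^r$ such that
\[
\pi(\cF)=\{t\in\R^r:Et\geqslant0\}.
\]
Moreover, if $\alpha$ has integer entries, then the entries of $\pi(\alpha)$
are integers of absolute value at most $n^5\deg\alpha$.
\end{theorem}

The restriction on the entries of $E$ is harmless. With auxiliary unknowns
satisfying $t'=t$ and $t''=t+t'$, one can write arbitrary integer
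coefficients in binary. Hence every rational polyhedral cone is a linear
image of a face of some $\cB_n$.

We deduce Theorem~\ref{Tuniv} from an exact computation of the rates at which
bounded ratios can decay along certain curves. For a positive function $F$
of a large parameter $T$, write $\ord F=\kappa$ if $F(T)/T^\kappa$ stays
between two positive constants as $T\to\infty$. Put
$\Omega\coloneqq\{0,1\}^m$, and let $\cN_m$ be the cone of all
\emph{non-negative} functions on $\Omega^3$ of the form
\begin{equation}\label{Epair}
\varphi(u,v,w)=f(u,v)+g(v,w)+h(u,w),
\end{equation}
where $f,g,h$ are real-valued and may take either sign.

\begin{theorem}\label{Tdecay}
Let $m\geqslant1$ and $n\geqslant12m+10$. There are curves
$A_b:(2,\infty)\to\TP_n$, indexed by $b\in\Omega^3$, along which every minor
has an order, such that the linear map $\rho$ defined by
\[
\rho(\alpha)(b)\coloneqq-\ord R_\alpha(A_b)
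\]
sends $\cB_n$ onto $\cN_m$. If $\alpha$ has integer entries, then any two
values of $\rho(\alpha)$ differ by an integer of absolute value at most
$\frac14n^5\deg\alpha$.
\end{theorem}

\subsection{New results 2: The decision problem}

We now turn to criteria. An instance of the problem consists of $n$, written
in unary, and the two lists of minors forming the numerator and the
denominator. Repeated factors are written out in full.

\begin{theorem}\label{TcoNP}
Deciding whether a ratio of products of minors is bounded on $\TP_n$ is
coNP-complete. Moreover, from a $3$-CNF formula one can construct in
polynomial time an integer $n$ and a ratio $R$ such that:
\begin{enumerate}
\item if the formula is unsatisfiable, then $R\leqslant1$ on $\TP_n$;
\item if the formula is satisfiable, then $R$ is unbounded on $\TP_n$.
\end{enumerate}
In particular, deciding whether $R\leqslant1$ on $\TP_n$ is coNP-hard.
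\end{theorem}

So, unless $\mathrm{NP}=\mathrm{coNP}$, no proof system that can be checked in
polynomial time has polynomial-length proofs of all valid multiplicative
inequalities. The nearest result of this nature that we know concerns a
different class of matrices: Huang, Huh, Soskin and Wang \cite{HHSW}
identify the bounded ratios of entries of Lorentzian matrices with the dual
of the cut cone.

\begin{remark}
Our ratios involve non-principal minors. We make no claim about the subcone
of $\cB_n$ supported on principal minors.
\end{remark}

The method comes from the work of Khare and Tao \cite{KT} on entrywise
positivity preservers. They control quotients of generalized Vandermonde
determinants in two ways. To find the order of magnitude, they expand by the
Cauchy--Binet formula and replace each determinant by its leading monomial.
To find the exact supremum, they show that the quotient is monotone, so that
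it is extremal at a corner of the domain. They trace this monotonicity to the
log-supermodularity of minors, which is a case of Skandera's inequalities.

We use monotonicity to build inequalities, and leading terms to test them.
Comparing monotone quotients with their values at two opposite corners gives
a linear expression in logarithms of minors that dominates a function of the
shape $\max(0,\cdot)$. The Pl\"ucker relation supplies one non-convex
constraint, which forces certain quantities to behave like bits. These two
facts let us turn a non-negative function of Boolean variables into a bounded
ratio (Section~\ref{Sratio}). A leading-term computation then recovers the
function from the decay of the ratio along explicit curves
(Section~\ref{Scurves}). The step from $\cN_m$ to arbitrary cones
(Section~\ref{Suniv}) is inspired by the universality of three-way
transportation polytopes, due to De Loera and Onn \cite{DO}; we prove the
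statement we need directly.

\section{Preliminaries on minors}\label{Sprelim}

Following \cite{BF}, we work with Pl\"ucker coordinates. For a real
$n\times2n$ matrix $X$ and an $n$-element set $I\subset[2n]$, let
$p_I=p_I(X)$ be the maximal minor on the columns $I$, taken in increasing
order. Call $X$ \emph{positive} if all $p_I(X)>0$.

We use the following standard dictionary (see \cite{BF} or
\cite[Section 3]{Po}). There is a bijection $\mu\mapsto I(\mu)$ from
$\cM_n\cup\{\emptyset\}$ to the $n$-element subsets of $[2n]$, computable in
polynomial time in both directions, such that
\begin{equation}\label{Edict}
\Delta_\mu(A)=p_{I(\mu)}(X)/p_{I(\emptyset)}(X),\qquad\mu\in\cM_n,
\end{equation}
defines a surjection $X\mapsto A$ from the positive $n\times 2n$ matrices onto
$\TP_n$.

A \emph{form} is a real linear combination of the functions $\log p_I$ whose
coefficients sum to zero. By \eqref{Edict}, each form equals $\log R_\alpha$
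for some $\alpha$, and $\alpha$ has integer entries if the form has integer
coefficients.

Let $L$ be a set of $n-2$ columns, and let $a<b<c<d$ be columns outside $L$.
Writing $Lab$ for $L\cup\{a,b\}$, we have the three-term Pl\"ucker relation
\begin{equation}\label{Eplucker}
p_{Lac}\,p_{Lbd}=p_{Lab}\,p_{Lcd}+p_{Lad}\,p_{Lbc}.
\end{equation}

We identify sets with increasing tuples, and write $I\wedge J$ and $I\vee J$
for the coordinatewise minimum and maximum. The next lemma is the case of
maximal minors in \cite[Theorem 12.1]{KT}; see also \cite{Sk}. We recall the
argument.

\begin{lemma}[Log-supermodularity]\label{Lsuper}
If $X$ is positive, then $p_{I\wedge J}\,p_{I\vee J}\geqslant p_I\,p_J$ for
all $I,J$.
\end{lemma}

\begin{proof}
Join $I\wedge J$ to $I$ and to $J$ by chains $(I_s)$ and $(J_t)$ of increasing
tuples, where each step raises one coordinate by one. The two chains change
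disjoint sets of coordinates. Hence each unit square of the grid
$(I_s\vee J_t)$ has bottom $Lac$, top $Lbd$, and remaining corners $Lad$ and
$Lbc$, for some $a<b=a+1<c<d=c+1$. By \eqref{Eplucker}, the desired inequality
holds on each square. Now multiply over all squares.
\end{proof}

The second tool is the leading-term estimate \cite[Lemma 5.3]{KT}. For fixed
real exponents $e_1<\dots<e_k$, it states that $\det(u_j^{e_l})_{j,l=1}^k$
lies between two positive constant multiples of
\begin{equation}\label{Elead}
\prod_{j<l}(u_l-u_j)\prod_{j=1}^ku_j^{e_j-(j-1)},
\end{equation}
uniformly in $0<u_1<\dots<u_k$. We need it in the following form.

\begin{lemma}[Leading term]\label{Lgauss}
Given reals $\omega_1<\dots<\omega_{2n}$, let
$G(T)\coloneqq(T^{-(\omega_j-\omega_i)^2})_{j,i=1}^{2n}$. Then $G(T)$ is
totally positive for $T>1$. For increasing $n$-tuples $J=(j_l)$ and
$I=(i_l)$,
\[
\ord\det G_{J,I}=-d(J,I),\qquad\text{where}\quad
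d(J,I)\coloneqq\sum_{l=1}^n(\omega_{j_l}-\omega_{i_l})^2.
\]
\end{lemma}

\begin{proof}
Up to positive row and column factors, $G$ is the matrix $(u_j^{\omega_i})$
with $u_j=T^{2\omega_j}$. So its minors are positive. Since $u_l/u_j\to\infty$
for $j<l$, \eqref{Elead} shows that each minor is comparable to the product of
its diagonal entries.
\end{proof}

\section{Constructing inequalities: the monotonicity of ratios}\label{Sratio}

Here we attach a ratio of minors to a function of Boolean variables, and show
that the ratio is at most $1$ when the function is non-negative. Throughout
the section, $X$ is an arbitrary positive $n\times2n$ matrix.

\subsection{The setting}\label{Ssetting}

Fix $\nu\geqslant1$ and put $N\coloneqq2\nu$. We think of $[N]$ as the set of
literals in $\nu$ Boolean variables, and write $\bar\imath$ for the negation
of $i$. The set of \emph{assignments} is
\[
\bA\coloneqq\{b\in\{0,1\}^N:b_i+b_{\bar\imath}=1\text{ for all }i\}.
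\]
For $S\subset[N]$, put $b^S\coloneqq\prod_{i\in S}b_i$.

The construction depends on positive multiples $H_1,\dots,H_N$ of $N$, and on
a family $\cS$ of non-empty subsets of $[N]$ that contains all two-element
subsets. Define
\begin{equation}\label{Ethreshold}
H(S)\coloneqq\sum_{i\in S}H_i,\qquad H_*\coloneqq H([N]),\qquad
c(S)\coloneqq H_*-H(S)+|S|-1.
\end{equation}
The integers $c(S)$ with $S\in\cS$ are called \emph{thresholds}. They lie in
$[0,H_*]$. Let $q$ be the number of distinct thresholds, and fix any
\begin{equation}\label{Esize}
n\geqslant2N+q+1.
\end{equation}
Label the $2n$ columns, from left to right, as follows:
\begin{itemize}
\item $N$ \emph{blocks} of four columns, the $i$th being
$(i,0),(i,1),(i,2),(i,3)$;
\item $q+2$ \emph{extra columns}: first $x$, then one column $z_c$ for each
threshold $c$, in decreasing order of $c$, and then $y$;
\item a set $C$ of $n-2N-1$ columns;
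\item the remaining $n-2N-q-1$ columns.
\end{itemize}

Let $\Sigma\coloneqq\{01,02,03,12,13,23\}$ be the lattice of increasing pairs
from $\{0,1,2,3\}$, ordered coordinatewise. A \emph{state} is an element
$K=(K_1,\dots,K_N)$ of $\Sigma^N$; it selects two columns from each block. The
least and greatest states are
\[
K^-\coloneqq(01,\dots,01),\qquad K^+\coloneqq(23,\dots,23).
\]
Let $K^+[i,J]$ be the state obtained from $K^+$ by replacing its $i$th entry
by $J\in\Sigma$.

For an extra column $e$, let $I(K,e)$ consist of the columns selected by $K$,
the column $e$, and the set $C$. Define
\[
f_e(K)\coloneqq\log p_{I(K,e)},\qquad
\tau(K)\coloneqq f_y(K)-f_x(K),\qquad
\tau_i(J)\coloneqq\tau(K^+[i,J]).
\]
The map $(K,e)\mapsto I(K,e)$ preserves meets and joins. By
Lemma~\ref{Lsuper}, each $f_e$ is therefore supermodular on $\Sigma^N$, and
\begin{equation}\label{Emono}
f_{e'}(K)-f_e(K)\text{ is non-decreasing in $K$ whenever }e<e'.
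\end{equation}
This is the counterpart of the monotonicity of ratios of Schur polynomials in
\cite[Proposition 8.1]{KT}. In particular, each $\tau_i$ is non-decreasing on
$\Sigma$.

\subsection{Comparing two states}

For $e\in\{x,y\}$, define
\[
D_e(K)\coloneqq f_e(K)+(N-1)f_e(K^+)-\sum_{i=1}^Nf_e(K^+[i,K_i]),
\]
and put $\delta\coloneqq D_x(K^-)+D_y(K^-)$. For $S\in\cS$, with
$z\coloneqq z_{c(S)}$, define
\begin{align*}
U_S^+(K)&\coloneqq\bigl(f_z(K)-f_x(K)\bigr)-\bigl(f_z(K^-)-f_x(K^-)\bigr),\\
U_S^-(K)&\coloneqq\bigl(f_z(K)-f_y(K)\bigr)-\bigl(f_z(K^+)-f_y(K^+)\bigr),\\
V_S(K,K')&\coloneqq U_S^+(K)+U_S^-(K').
\end{align*}
All of these are forms with integer coefficients.

\begin{lemma}[Comparison]\label{Lcompare}
For all $S\in\cS$ and all states $K,K'$, we have $\delta\geqslant0$,
$V_S(K,K')\geqslant0$, and
\[
\sum_{i=1}^N\bigl(\tau_i(K_i)-\tau_i(K'_i)\bigr)\leqslant V_S(K,K')+\delta.
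\]
\end{lemma}

\begin{proof}
By \eqref{Emono}, both $U_S^+$ and $U_S^-$ are non-negative. The difference
$U_S^+(K)-U_S^-(K)$ equals $\tau(K)$ plus a quantity independent of $K$. Hence
\begin{equation}\label{Ecompare}
\tau(K)-\tau(K')=U_S^+(K)-U_S^-(K)-U_S^+(K')+U_S^-(K')\leqslant V_S(K,K').
\end{equation}

Next we show that $D_e$ is non-increasing. Let $Q\leqslant Q'$ be states that
differ only in the $i$th entry. The meet and join of $Q'$ and $K^+[i,Q_i]$ are
$Q$ and $K^+[i,Q'_i]$. Supermodularity of $f_e$ on this pair says exactly that
$D_e(Q)\geqslant D_e(Q')$. Since $D_e(K^+)=0$, we get
$0\leqslant D_e(K)\leqslant D_e(K^-)$ for every $K$. Finally,
\[
\sum_{i=1}^N\tau_i(K_i)=\tau(K)+(N-1)\tau(K^+)+D_x(K)-D_y(K).
\]
Subtract the same identity for $K'$, and apply \eqref{Ecompare}.
\end{proof}

\subsection{A dichotomy in each block}

For $i\in[N]$, define the forms
\begin{gather*}
\beta_i\coloneqq\tau_i(02)-\tau_i(01),\qquad
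\sigma_i\coloneqq\tau_i(13)-\tau_i(01),\\
\gamma_i\coloneqq\tau_i(12)+\tau_i(03)-2\tau_i(02).
\end{gather*}
Since $\tau_i$ is non-decreasing, $0\leqslant\beta_i\leqslant\sigma_i$ and
$\gamma_i\geqslant0$. The next lemma says that if $\gamma_i$ is small, then
$\beta_i$ is close to one end of the interval $[0,\sigma_i]$. The end at which
it lies will be the value of the literal $i$.

\begin{lemma}[Dichotomy]\label{Lbit}
For each $i$, either $\beta_i\leqslant\log2$ or
$\beta_i\geqslant\sigma_i-\gamma_i-\log2$.
\end{lemma}

\begin{proof}
Let $L$ consist of $C$ and the columns that $K^+$ selects outside block $i$,
so that $|L|=n-3$. Abbreviate the column $(i,j)$ to $j$. For
$0\leqslant j<k\leqslant3$, put
\[
\xi_{jk}\coloneqq\frac{p_{Ljky}}{p_{Ljxy}\,p_{Lkxy}},\qquad
\eta_{jk}\coloneqq\frac{p_{Ljkx}}{p_{Ljxy}\,p_{Lkxy}},\qquad
t_{jk}\coloneqq\frac{\xi_{jk}}{\eta_{jk}}=e^{\tau_i(jk)}.
\]
Apply \eqref{Eplucker} to the columns $j<k<l<x$ with common set $L\cup\{y\}$,
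and divide by $p_{Ljxy}\,p_{Lkxy}\,p_{Llxy}$. This gives
$\xi_{jl}=\xi_{jk}+\xi_{kl}$. Exchanging $x$ and $y$ gives
$\eta_{jl}=\eta_{jk}+\eta_{kl}$. It follows that
\[
\xi_{03}\geqslant\xi_{13},\qquad
\eta_{02}\eta_{13}-\eta_{12}\eta_{03}=\eta_{01}\eta_{23}\geqslant0.
\]
Therefore
\[
t_{02}=\frac{\xi_{01}}{\eta_{02}}+\frac{\xi_{12}}{\eta_{02}}
\leqslant t_{01}+\frac{\xi_{12}\,\eta_{13}}{\eta_{12}\,\eta_{03}}
\leqslant t_{01}+\frac{t_{12}\,t_{03}}{t_{13}}.
\]
Bound the last sum by twice its larger term, divide by $t_{01}$, and take
logarithms. We obtain
$\beta_i\leqslant\log2+\max(0,\,2\beta_i+\gamma_i-\sigma_i)$, which is the
claim.
\end{proof}

\subsection{From Boolean functions to bounded ratios}

For $S\in\cS$ and $j\in S$, define two states, both equal to $23$ outside $S$:
\begin{itemize}
\item $K^S$ equals $02$ at every $i\in S$;
\item $K^{S,j}$ equals $01$ at $j$, and $13$ at every $i\in S\setminus\{j\}$.
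\end{itemize}

We need one more form, to absorb the additive constants in Lemma~\ref{Lbit}.
Let $K^\circ\coloneqq K^{\{1,2\},1}$ and $z\coloneqq z_{c(\{1,2\})}$. Let $a$ be
the column $(1,0)$, and let $L\coloneqq I(K^\circ,x)\setminus\{a,x\}$. By
\eqref{Eplucker} for $a<x<z<y$ and the AM--GM inequality,
\begin{equation}\label{EGamma}
\Gamma\coloneqq\log\frac{(p_{Laz}\,p_{Lxy})^2}
{p_{Lax}\,p_{Lzy}\,p_{Lay}\,p_{Lxz}}\geqslant\log4.
\end{equation}

Now put $Y_S\coloneqq V_S(K^S,K^{S,\min S})$, and define the \emph{penalty}
\begin{align}\label{Epenalty}
P\coloneqq\delta+\Gamma+\sum_i\gamma_i
&+\sum_{i\neq j}V_{\{i,j\}}\bigl(K^{\{i,j\},j},K^{\{i,j\},i}\bigr)\\
&+\sum_iV_{\{i,\bar\imath\}}
\bigl(K^{\{i,\bar\imath\},\bar\imath},K^{\{i,\bar\imath\}}\bigr),\nonumber
\end{align}
where the sum over $i\neq j$ is over ordered pairs. Every summand is
non-negative.

Suppose we are given a function on $\bA$, presented as
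\begin{equation}\label{Ephi}
\varphi(b)=\varphi_0+\sum_{S\in\cS}\varphi_S\,b^S,\qquad
\varphi_0\in\R,\quad\varphi_S\geqslant0.
\end{equation}
With $M\coloneqq4\sum_{S}|S|\varphi_S$, define $R^\varphi$ by
\begin{equation}\label{ERphi}
-\log R^\varphi\coloneqq\varphi_0\,\sigma_1+\sum_{S\in\cS}\varphi_S\,Y_S+MP.
\end{equation}
The right side is a form, so $R^\varphi=R_\alpha$ for some $\alpha$.

\begin{proposition}\label{Pbounded}
If $\varphi\geqslant0$ on $\bA$, then $R^\varphi\leqslant1$ on $\TP_n$.
\end{proposition}

\begin{proof}
Fix a positive $X$, and write $\sigma\coloneqq\sigma_1\geqslant0$. Applying
Lemma~\ref{Lcompare} to the terms of the last two sums in \eqref{Epenalty}, we
get
\begin{equation}\label{Ecalib}
|\sigma_i-\sigma|\leqslant P,\qquad
\sigma_i\leqslant\beta_i+\beta_{\bar\imath}+P,\qquad i\in[N].
\end{equation}

We claim that $\max(\beta_i,\beta_{\bar\imath})\geqslant\sigma-3P$ for every
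$i$. If $\beta_i>\log2$, then Lemma~\ref{Lbit} and \eqref{EGamma} give
$\beta_i\geqslant\sigma_i-P\geqslant\sigma-2P$. The same applies to
$\bar\imath$. In the remaining case,
$\beta_i+\beta_{\bar\imath}\leqslant\log4\leqslant P$. Then \eqref{Ecalib} gives
$\sigma\leqslant3P$, and the claim holds because $\beta_i\geqslant0$.

Hence there is an assignment $b\in\bA$, depending on $X$, such that
$\beta_i\geqslant\sigma-3P$ whenever $b_i=1$. If $b^S=1$, then
Lemma~\ref{Lcompare} and \eqref{Ecalib} yield
\begin{align*}
Y_S&\geqslant\sum_{i\in S}\beta_i-\sum_{i\in S\setminus\{\min S\}}\sigma_i-\delta\\
&\geqslant|S|(\sigma-3P)-(|S|-1)(\sigma+P)-P=\sigma-4|S|P.
\end{align*}
If $b^S=0$, we use $Y_S\geqslant0$. In both cases
$Y_S\geqslant\sigma b^S-4|S|P$. Substituting in \eqref{ERphi}, we conclude that
$-\log R^\varphi\geqslant\sigma\varphi(b)\geqslant0$.
\end{proof}

\section{Testing inequalities: the leading term of a minor}\label{Scurves}

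We keep the setting of Section~\ref{Ssetting}, and construct one curve for each
assignment. Part (1) below recovers $\varphi$ from $R^\varphi$. Part (2) applies
to all minors, and so restricts the behavior of every ratio.

\begin{proposition}\label{Pcurves}
There are curves $A_b:(2,\infty)\to\TP_n$, indexed by $b\in\bA$, with the
following properties.
\begin{enumerate}
\item For every $\varphi$ as in \eqref{Ephi}, we have
$\ord R^\varphi(A_b)=-\varphi(b)$.
\item For every $\mu\in\cM_n$, we have $\ord\Delta_\mu(A_b)=\kappa_\mu+k_\mu(b)$,
where $\kappa_\mu$ does not depend on $b$, and $k_\mu$ is integer-valued with
$|k_\mu|\leqslant2nH_*$. Furthermore, $k_\mu$ is a sum of functions, each of
which depends only on a single $b_i$, or only on $(b_i)_{i\in S'}$ for a set $S'$
such that $H(S')=H(S)$ for some $S\in\cS$.
\end{enumerate}
\end{proposition}

We first work with matrices whose maximal minors are non-negative, and then
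perturb them.

\subsection{The case of non-negative minors}

Fix $b\in\bA$ and $T>2$. For each $i\in[N]$, put
\[
(\xi_1,\xi_2,\xi_3)\coloneqq(T^{1-b_i},\,2T^{b_i},\,T),\qquad
(\eta_1,\eta_2,\eta_3)\coloneqq(T^{1-b_i},\,1,\,T^{1-H_i}).
\]
Write $\xi^i_{jk}\coloneqq\xi_{j+1}+\dots+\xi_k$ and
$\eta^i_{jk}\coloneqq\eta_{j+1}+\dots+\eta_k$, and define
\[
B_i\coloneqq\begin{pmatrix}
1+\eta^i_{03}&1+\eta^i_{13}&1+\eta^i_{23}&1\\
1&1&1&1\\
1&1+\xi^i_{01}&1+\xi^i_{02}&1+\xi^i_{03}
\end{pmatrix}.
\]
All minors of $B_i$ are positive. For those of order two, this holds because the
top row decreases strictly and the bottom row increases strictly. The minor on
the columns $j<k<l$ equals $\eta^i_{jk}\xi^i_{kl}-\eta^i_{kl}\xi^i_{jk}$. It is
positive because the quotients $\xi_s/\eta_s$, namely $1,2T^{b_i},T^{H_i}$, increase
strictly; here we use $H_i\geqslant2$.

The order $\theta_i(jk)\coloneqq\ord(\xi^i_{jk}/\eta^i_{jk})$ is given by
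\begin{equation}\label{Etable}
\begin{array}{c|cccccc}
jk&01&02&03&12&13&23\\\hline
\theta_i(jk)&0&b_i&b_i&b_i&1&H_i
\end{array}
\end{equation}
For a state $K$, put $\theta_b(K)\coloneqq\sum_i\theta_i(K_i)$.

Let $W$ be the $(2N+1)\times4N$ matrix whose $i$th block of columns contains $B_i$
in the rows $2i-1,2i,2i+1$, and zeros elsewhere. Thus consecutive blocks share one
row. With $\mathbf e_1,\dots,\mathbf e_{2N+1}$ the standard basis, append to $W$ the
extra columns
\[
x\coloneqq\mathbf e_{2N+1},\qquad
z_c\coloneqq\mathbf e_{2N+1}+T^{-c}\mathbf e_1,\qquad
y\coloneqq\mathbf e_1.
\]
Take the direct sum of the result with an identity matrix on the columns $C$, and let
the remaining columns be zero. This defines an $n\times2n$ matrix $X_b=X_b(T)$.

\begin{lemma}\label{Lstair}
All maximal minors of $X_b$ are non-negative, and the set
$\cJ\coloneqq\{J:p_J(X_b)>0\}$ does not depend on $b$ or $T$. For every state $K$,
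\begin{equation}\label{Eproducts}
\begin{gathered}
p_{I(K,x)}=\prod_i\eta^i_{K_i},\qquad p_{I(K,y)}=\prod_i\xi^i_{K_i},\\
p_{I(K,z_c)}=p_{I(K,x)}+T^{-c}p_{I(K,y)}.
\end{gathered}
\end{equation}
For $J\in\cJ$, the function $b\mapsto\ord p_J(X_b)$ is integer-valued, is at most
$nH_*$ in absolute value, and is a sum of functions of the two kinds described in
Proposition~\ref{Pcurves}(2).
\end{lemma}

\begin{proof}
Consider a square submatrix of $W$, and let $s_i$ be the number of its columns in the
first $i$ blocks. These columns vanish below row $2i+1$ of $W$, while the later
columns vanish above that row. Cut the submatrix after its $s_i$th row and $s_i$th
column. Then one of the two off-diagonal parts is zero. Doing this for $i=1,2,\dots$
in turn factors the determinant into the determinants of its diagonal parts. The $i$th
part either has a zero row or is a square submatrix of $B_i$. So each minor of $W$ is
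either identically zero or a product of minors of the $B_i$, and the choice depends only
on its index sets. In the second case it is positive, and its order is a sum of
functions of single bits.

Now let $p_J$ be a maximal minor of $X_b$. It vanishes unless $J$ contains $C$, avoids
the zero columns, and contains at most two extra columns. Assume these conditions, and
let $J_0$ be the part of $J$ in the blocks. Since $2N+1$ is odd, expansion along the extra
columns introduces no signs, and gives the following.
\begin{itemize}
\item With no extra column, $p_J$ is the minor of $W$ on all rows and the columns $J_0$.
\item With one extra column, let $w'$ and $w''$ be the minors of $W$ on the columns $J_0$
omitting the last and the first row, respectively. Then $p_J$ equals $w'$,
$w'+T^{-c}w''$ or $w''$, according as that column is $x$, $z_c$ or $y$.
\item With two extra columns, $p_J$ is the minor of $W$ on the columns $J_0$ omitting both
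these rows, multiplied by $1$, $T^{-c}$, or $T^{-c'}-T^{-c}$ with $c>c'$.
\end{itemize}
This proves the first assertion and \eqref{Eproducts}. The entries of $X_b$ are Laurent
polynomials in $T$ with exponents in $[-H_*,1]$. This gives the integrality of the orders
and the bound on them.

The order of a non-zero $p_J$ is a sum of functions of single bits, except possibly when
$p_J=w'+T^{-c}w''$ with both $w'$ and $w''$ non-zero. If $w'\neq0$, then $s_i\geqslant2i$,
because the first $2i$ rows are supported on the first $i$ blocks. If $w''\neq0$, then
$s_i\leqslant2i$, because those blocks meet only $2i$ of the rows used. So in the exceptional
case $J=I(K,z_c)$ for some state $K$, and
\begin{equation}\label{Ehinge}
\ord p_{I(K,z_c)}=\ord p_{I(K,x)}+(\theta_b(K)-c)_+,
\end{equation}
where $t_+\coloneqq\max(t,0)$. Write $c=c(S)$ with $S\in\cS$, and let
$S'\coloneqq\{i:K_i\neq23\}$. By \eqref{Ethreshold} and \eqref{Etable},
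\[
\theta_b(K)-c=\bigl(H(S)-H(S')\bigr)+\Bigl(\sum_{i\in S'}\theta_i(K_i)-|S|+1\Bigr).
\]
The first bracket is a multiple of $N$ that does not depend on $b$. The second lies in
$[-N,N]$, and is an affine function of $(b_i)_{i\in S'}$. If $H(S')\neq H(S)$, then
$\theta_b(K)-c$ does not take both signs, so its positive part is affine in $b$. If
$H(S')=H(S)$, then its positive part is a function of the second permitted kind.
\end{proof}

\begin{lemma}\label{Lslope}
Every Pl\"ucker coordinate occurring in \eqref{ERphi} is indexed by an element of $\cJ$.
Evaluating \eqref{ERphi} on $X_b$ gives $\ord R^\varphi=-\varphi(b)$.
\end{lemma}

\begin{proof}
Call the order of $e^F$ along $X_b$ the \emph{slope} of the form $F$. Apart from three
coordinates in $\Gamma$, all the coordinates involved are among those in
\eqref{Eproducts}, and so are positive.

The product formulas in \eqref{Eproducts} show that $\delta=0$ and that $\tau(K)$ has slope
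$\theta_b(K)$. By \eqref{Etable}, each $\gamma_i$ has slope $0$, and $\sigma_1$ has slope $1$.
Next, $\theta_b(K^-)=0\leqslant c(S)\leqslant H_*=\theta_b(K^+)$. So by \eqref{Ehinge}, the
slope of $V_S(K,K')$ is
\[
\bigl(\theta_b(K)-c(S)\bigr)_++\bigl(c(S)-\theta_b(K')\bigr)_+.
\]
Also,
\[
\theta_b(K^{S,j})=c(S),\qquad\theta_b(K^S)=c(S)+1-\sum_{i\in S}(1-b_i).
\]
Hence $Y_S$ has slope $b^S$. Since $b_i+b_{\bar\imath}=1$, every term in the last two sums of
\eqref{Epenalty} has slope $0$.

It remains to treat $\Gamma$. In the notation of \eqref{EGamma}, with $c=c(\{1,2\})$, the
proof of Lemma~\ref{Lstair} gives
\[
p_{Lxy}=\prod_{i\geqslant2}\eta^i_{K^\circ_i}>0,\qquad p_{Lzy}=p_{Lxy},\qquad
p_{Lxz}=T^{-c}p_{Lxy}.
\]
Thus $e^\Gamma=(1+u)^2/u$, where $u=T^{-c}e^{\tau(K^\circ)}$. As $\theta_b(K^\circ)=c$, we have
$\ord u=0$. So $\Gamma$, and therefore $P$, has slope $0$. The result now follows from
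\eqref{ERphi}.
\end{proof}

\subsection{From non-negative minors to positive minors}

A general perturbation of $X_b$ could replace a vanishing minor by a sum of several competing
terms, and its order might then depend on all the bits at once. We choose the perturbation so
that one term dominates, the same for every $b$.

\begin{proof}[Proof of Proposition~\ref{Pcurves}]
Take $\omega_1<\dots<\omega_{2n}$ algebraically independent over $\mathbb Q$, and let $G(T)$ and
$d(J,I)$ be as in Lemma~\ref{Lgauss}. As a polynomial in the $\omega_j$ with integer coefficients,
\[
d(J,I)\equiv\sum_{j\in I\triangle J}\omega_j^2\pmod2.
\]
Hence, for fixed $I$, the numbers $d(J,I)$ are pairwise distinct. After multiplying all $\omega_j$
by a large integer, we may assume that any two of them differ by more than $2nH_*$. Let $J(I)$ be
the element of $\cJ$ that minimizes $d(\cdot,I)$. It does not depend on $b$.

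The Cauchy--Binet formula gives
\[
p_I(X_bG)=\sum_{J\in\cJ}p_J(X_b)\det G_{J,I}.
\]
This is a non-empty sum of positive terms, so $X_bG$ is positive. The order of the sum is the
largest order of a term. By Lemmas~\ref{Lgauss} and~\ref{Lstair},
\begin{equation}\label{Eorder}
\ord p_I(X_bG)=\ord p_{J(I)}(X_b)-d(J(I),I).
\end{equation}
Let $A_b(T)\in\TP_n$ be the image of $X_b(T)G(T)$ under \eqref{Edict}. Part (2) follows from
\eqref{Eorder} and Lemma~\ref{Lstair}. If $I\in\cJ$, then $J(I)=I$ and $d(I,I)=0$, so the order of
$p_I$ is unchanged. Part (1) therefore follows from Lemma~\ref{Lslope}.
\end{proof}

\section{Universality: three-way tables}\label{Suniv}

We now choose the numbers $H_i$ so that three groups of bits can interact only in pairs.

\begin{proof}[Proof of Theorem~\ref{Tdecay}]
Take $\nu=3m$, so that $N=6m$. Divide the variables into three groups of size $m$, numbered
$0,1,2$; this identifies $\bA$ with $\Omega^3$. For a literal $i$ in group $s$, put
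$H_i\coloneqq N(N+1)^s$. Then $H(S)$ determines the number of elements of $S$ in each group.

Let $\cS$ consist of all two-element sets, together with all sets formed by choosing two of the groups
and one literal for each variable in those groups. The threshold $c(S)$ depends only on the numbers of
elements of $S$ in the three groups. Up to order, these are $(2,0,0)$, $(1,1,0)$ or $(m,m,0)$. Thus
$q\leqslant9$, and \eqref{Esize} holds for $n\geqslant12m+10$. Let $A_b$ be the curves of
Proposition~\ref{Pcurves}.

Every $S\in\cS$ misses a group, and hence so does every $S'$ with $H(S')=H(S)$. By
Proposition~\ref{Pcurves}(2), $\rho(\alpha)$ has the shape \eqref{Epair} for every $\alpha$. If
$\alpha\in\cB_n$, then $\rho(\alpha)$ is also non-negative. So $\rho(\cB_n)\subset\cN_m$.

Conversely, let $\varphi\in\cN_m$. The functions $b^S$ with $S\in\cS$ include the indicator function of
each value of $(u,v)$, of $(v,w)$, and of $(u,w)$. Subtracting from $f,g,h$ their minimum values, we can
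therefore write $\varphi$ as in \eqref{Ephi}. Let $R^\varphi=R_\alpha$. Then $\alpha\in\cB_n$ by
Proposition~\ref{Pbounded}, and $\rho(\alpha)=\varphi$ by Proposition~\ref{Pcurves}(1).

Finally, if $\alpha$ has integer entries, then by Proposition~\ref{Pcurves}(2), two values of
$\rho(\alpha)$ differ by an integer of absolute value at most $4nH_*\deg\alpha$. Since
$H_*\leqslant(N+1)^4\leqslant n^4/16$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tuniv}]
We first rewrite the system $Et\geqslant0$ with coefficients in $\{0,1\}$. Add unknowns
$t_{r+1},\dots,t_{2r}$ and the equations $t_a+t_{a+r}=0$ for $a\in[r]$. In each row of $Et\geqslant0$,
replace $-t_a$ by $t_{a+r}$. Also include the trivial equation $0=0$. There are at most
$1+2^{m-1}\leqslant2^m$ constraints, so we may index them by a set $\Omega_0\subset\Omega$. The constraint
indexed by $w$ reads
\[
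\sum_{a=1}^{2r}\varepsilon^w_at_a\geqslant0\qquad\text{or}\qquad
\sum_{a=1}^{2r}\varepsilon^w_at_a=0,
\]
where $\varepsilon^w\in\{0,1\}^{2r}$.

Read the index $a$ modulo $2r$. Choose $2r$ distinct elements $u_a\in\Omega$, and $4r$ distinct elements
$v_{a,0},v_{a,1}\in\Omega$. This is possible because $4r\leqslant2^m$. Write
$v^w_a\coloneqq v_{a,\varepsilon^w_a}$. Let $\cN'$ be the face of $\cN_m$ defined by
\begin{align*}
\varphi(u_{a+1},v^w_a,w)&=0&&\text{for all $a$ and all $w\in\Omega_0$},\\
\varphi(u_a,v^w_a,w)&=0&&\text{for all $a$ and all $w$ indexing an equation}.
\end{align*}
Fix any $w_0\in\Omega$, and define linear functionals
\begin{align}\label{Eta}
t_a(\varphi)\coloneqq{}&\varphi(u_a,v_{a,1},w_0)-\varphi(u_{a+1},v_{a,1},w_0)\\
&-\varphi(u_a,v_{a,0},w_0)+\varphi(u_{a+1},v_{a,0},w_0).\nonumber
\end{align}
We claim that $\varphi\mapsto(t_a(\varphi))_{a=1}^{2r}$ maps $\cN'$ onto the solution set of the rewritten
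system.

Let $\varphi\in\cN'$ be written as in \eqref{Epair}, and put
$F_a(\varepsilon)\coloneqq f(u_a,v_{a,\varepsilon})-f(u_{a+1},v_{a,\varepsilon})$. The terms $g$ and $h$ cancel in
\eqref{Eta}, so $t_a(\varphi)=F_a(1)-F_a(0)$. In the following sum the terms $g$ cancel and the terms $h$
telescope:
\[
\sum_a\bigl(\varphi(u_a,v^w_a,w)-\varphi(u_{a+1},v^w_a,w)\bigr)
=\sum_aF_a(0)+\sum_a\varepsilon^w_at_a(\varphi).
\]
The left side is non-negative for $w\in\Omega_0$, and vanishes when $w$ indexes an equation. The trivial
equation gives $\sum_aF_a(0)=0$. So $(t_a(\varphi))$ satisfies every constraint.

Conversely, let $(t_a)$ be a solution. For $w\in\Omega_0$, put
$\lambda_w\coloneqq\frac1{2r}\sum_a\varepsilon^w_at_a$. This number is non-negative, and is zero for equations.
Choose values of $f,g,h$ such that
\begin{gather*}
f(u_a,v_{a,\varepsilon})=\varepsilon t_a,\qquad f(u_{a+1},v_{a,\varepsilon})=0,\\
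h(u_{a+1},w)-h(u_a,w)=\varepsilon^w_at_a-\lambda_w,\qquad g(v^w_a,w)=-h(u_{a+1},w)
\end{gather*}
for all $a$, all $\varepsilon\in\{0,1\}$, and all $w\in\Omega_0$. The conditions on $h$ are consistent, since their
right sides sum to zero over $a$. Give all remaining values of $f,g,h$ one large constant value, and define
$\varphi$ by \eqref{Epair}. The only triples at which this constant does not occur are $(u_a,v^w_a,w)$ and
$(u_{a+1},v^w_a,w)$, where $\varphi$ equals $\lambda_w$ and $0$ respectively. So $\varphi\in\cN'$ if the constant is
large enough, and $t_a(\varphi)=t_a$. This proves the claim.

Now let $\cF\coloneqq\cB_n\cap\rho^{-1}(\cN')$ and $\pi(\alpha)\coloneqq(t_a(\rho(\alpha)))_{a=1}^r$. The set $\cF$ is
a face of $\cB_n$, since it is the common zero set in $\cB_n$ of linear functionals that are non-negative on
$\cB_n$. By Theorem~\ref{Tdecay}, $\rho(\cF)=\cN'$, and hence $\pi(\cF)=\{t:Et\geqslant0\}$. The assertion about
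integer vectors follows from \eqref{Eta} and the last part of Theorem~\ref{Tdecay}.
\end{proof}

\section{Application 1: The size of a generating set}

For the upper bounds, we need a quantitative version of the polyhedrality theorem of Soskin and Gekhtman
\cite{SG}. Like them, we use the parametrization of $\TP_n$ by planar networks, in the following form
(see \cite{FZ}). There is an explicit acyclic planar network of size polynomial in $n$, with $n$ sources,
$n$ sinks and $n^2$ marked edges. Give positive weights to the marked edges and weight $1$ to the others.
The resulting path matrices are exactly the elements of $\TP_n$. By Lindstr\"om's lemma, the minor
$\Delta_{(I,J)}$ is the total weight of the vertex-disjoint path families from the sources $I$ to the sinks $J$.

Write the weights of the marked edges as $e^{w_1},\dots,e^{w_{n^2}}$. Let $\ell_\mu(w)$ be the logarithm of the
largest weight of a family contributing to $\Delta_\mu$. It is a maximum of linear functions of $w$ with
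coefficients in $\{0,1\}$.

\begin{lemma}[Finite test]\label{Ltest}
A vector $\alpha$ lies in $\cB_n$ if and only if $\sum_\mu\alpha_\mu\ell_\mu(w)\leqslant0$ for all integer vectors
$w$ with $\max_j|w_j|\leqslant(n^2)!$.
\end{lemma}

\begin{proof}
Comparing each minor with its largest term gives $\log\Delta_\mu=\ell_\mu(w)+O_n(1)$. The function
$\Phi\coloneqq\sum_\mu\alpha_\mu\ell_\mu$ is positively homogeneous, so $\alpha\in\cB_n$ exactly when
$\Phi\leqslant0$ on $\R^{n^2}$. Now $\Phi$ is linear on each closed chamber of the arrangement of all hyperplanes
with normal vectors in $\{-1,0,1\}^{n^2}$. These chambers are pointed cones, since the arrangement includes the
coordinate hyperplanes. By Cramer's rule, their extreme rays are spanned by integer vectors with entries of
absolute value at most $(n^2)!$.
\end{proof}

In particular $\cB_n$ is a rational polyhedral cone, so any generating set generates all of $\cB_n$ as a convex
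cone.

\begin{lemma}\label{Lupper}
Let $n$ be sufficiently large, and let $\cM\subset\cM_n$ have $s$ elements. Then the cone of vectors in $\cB_n$
supported on $\cM$ is generated by at most $2^{sn^5}$ integer vectors, each of degree at most $2^{sn^5}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Ltest}, this cone is defined in $\R^s$ by $Q=2^{O(n^4\log n)}$ inequalities, with integer
coefficients of absolute value at most $\Lambda\coloneqq n^2(n^2)!$. Its intersection with each of the $2^s$
orthants is pointed. Each extreme ray of such an intersection is determined by $s-1$ linearly independent
tight constraints. This gives at most $2^s(Q+s)^s$ rays in all. By Cramer's rule, each is spanned by an integer
vector of degree at most $s\cdot s!\,\Lambda^s$. Since $s\leqslant4^n$, both bounds are at most $2^{sn^5}$ for large
$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgen}]
The upper bounds follow from Lemma~\ref{Lupper} with $\cM=\cM_n$, as $4^nn^5\leqslant2^{3n}$ for large $n$.

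For the lower bounds, put $m\coloneqq\lfloor(n-10)/12\rfloor$, and let $\cG$ be a generating set. If $\cF$ is a
face of $\cB_n$, then $\cG\cap\cF$ generates $\cF$. So, in the setting of Theorem~\ref{Tuniv}, the set
$\pi(\cG\cap\cF)$ generates $\{t:Et\geqslant0\}$.

For (1), take $d\coloneqq2^{m-3}$ and the system $0\leqslant t_a\leqslant t_0$, $a\in[d]$. Its solution set is the
cone over a $d$-dimensional cube. Each of its $2^d$ extreme rays must contain a non-zero element of
$\pi(\cG\cap\cF)$. Hence $|\cG|\geqslant2^{2^{m-3}}$.

For (2), take $r\coloneqq2^{m-2}$ and the system
\[
t_1\geqslant0,\qquad t_a\geqslant t_1+\dots+t_{a-1}\quad(2\leqslant a\leqslant r).
\]
It has a solution with $t_1>0$. So there is $\alpha\in\cG\cap\cF$ such that $t=\pi(\alpha)$ has $t_1>0$. As $t$ is an
integer vector, $t_1\geqslant1$, and hence $t_r\geqslant2^{r-2}$. Theorem~\ref{Tuniv} now gives
\begin{equation}\label{Edegree}
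\deg\alpha\geqslant n^{-5}\,2^{2^{m-2}-2}.
\end{equation}

For (3), suppose that each element of $\cG$ involves at most $s$ distinct minors. Applying Lemma~\ref{Lupper} to
the support of each element, we get another generating set, in which all degrees are at most $2^{sn^5}$. By
\eqref{Edegree} for that set,
\[
sn^5\geqslant2^{m-2}-2-5\log_2n.
\]
Since $m=n/12-O(1)$, the three stated bounds follow for large $n$.
\end{proof}

\section{Application 2: Deciding whether a ratio is bounded}

\begin{proof}[Proof of Theorem~\ref{TcoNP}]
By Lemma~\ref{Ltest}, an unbounded ratio has a witness $w$ with polynomially many bits. Each $\ell_\mu(w)$ is the
value of a maximum-weight flow problem with unit vertex capacities in an acyclic network, and can be computed in
polynomial time. So boundedness is in coNP.

For hardness, consider a $3$-CNF formula with $\nu$ variables and $k$ clauses, each having three distinct
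literals. Unsatisfiability of such formulas is coNP-complete \cite{GJ}. In Section~\ref{Ssetting}, take
$H_i\coloneqq N=2\nu$ for all $i$, and let $\cS$ consist of all subsets of $[N]$ of size two or three. There are at
most two thresholds, so we may take $n\coloneqq4\nu+3$. Let $S_j$ be the set of negations of the literals in the
$j$th clause, and put
\[
\varphi(b)\coloneqq-1+\sum_{j=1}^kb^{S_j}.
\]
Thus $\varphi(b)$ is one less than the number of clauses violated by $b$.

Let $R\coloneqq R^\varphi$. In \eqref{ERphi} we have $M=12k$, and $P$ is a signed sum of $O(\nu^2)$ logarithms of
Pl\"ucker coordinates. So $R$ has integer exponents and degree $O(k\nu^2)$, and its factors can be listed in
polynomial time.

If the formula is unsatisfiable, then $\varphi\geqslant0$ on $\bA$, and $R\leqslant1$ by
Proposition~\ref{Pbounded}. If $b$ is a satisfying assignment, then $\varphi(b)=-1$. By
Proposition~\ref{Pcurves}(1), $\ord R(A_b)=1$, so $R$ is unbounded.
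\end{proof}

\section*{List of notation and symbols}

\begin{itemize}
\item $\TP_n$, $\cM_n$, $\Delta_\mu$: the totally positive $n\times n$ matrices, the index set of their minors,
and the minors themselves.
\item $R_\alpha$, $\deg\alpha$, $\cB_n$: the product of powers of minors with exponent vector $\alpha$, its degree,
and the cone of $\alpha$ for which it is bounded.
\item $\ord F$: the exponent of growth of $F(T)$ as $T\to\infty$.
\item $\cN_m$, $\rho$: the cone of non-negative functions \eqref{Epair}, and the map recording rates of decay.
\item $p_I$: a maximal minor of an $n\times2n$ matrix.
\item $\bA$, $b^S$: the set of assignments, and the product of the bits in $S$.
\item $H(S)$, $H_*$, $c(S)$: see \eqref{Ethreshold}.
\item $K^\pm$, $K^S$, $K^{S,j}$: particular states, each selecting two columns from every block.
\item $\tau$, $\tau_i$, $\delta$, $V_S$, $\beta_i$, $\sigma_i$, $\gamma_i$, $\Gamma$, $Y_S$, $P$: the forms defined in
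Section~\ref{Sratio}.
\item $R^\varphi$: the ratio attached to a Boolean function $\varphi$ by \eqref{ERphi}.
\item $X_b$, $A_b$: the test curves, before and after perturbation.
\end{itemize}

\end{document}
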